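\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\Gamma}
\newcommand{\mg}{\widehat{\Gamma}}
\newcommand{\B}{\partial V}

\begin{document}

\title{Dirichlet arrangements from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only the definitions, of Lutz's description of
the intersection poset, characteristic polynomial and bounded chambers of a
Dirichlet arrangement. The polynomial is found by counting points in a finite
real grid, and the conductances belonging to a bounded chamber are found by
counting paths. We also show directly that a chordless cycle prevents
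freeness, which shortens the classification of supersolvable and free
Dirichlet arrangements.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Each edge $ij$ of a graph $\g=(V,E)$ determines a hyperplane $x_i=x_j$ in
$\R^V$, and together these form the \emph{graphic arrangement} $\A_\g$. Its
flats, characteristic polynomial and chambers record the connected
partitions, colorings and acyclic orientations of $\g$.

Lutz \cite{lutz} extended this dictionary to electrical networks. Take $\g$
to be finite, simple and connected. Choose an independent set $\B\subset V$
of $m\geq 2$ \emph{boundary nodes}, and hold them at distinct voltages
$u:\B\to\R$. The hyperplanes of $\A_\g$ cut the affine space
\[
X=\{x\in\R^V : x|_{\B}=u\}
\]
in the \emph{Dirichlet arrangement} $\A=\A_{\g,u}$. Write $\mg$ for the graph
that results from making $\B$ a clique in $\g$, and put
$(t)_m=t(t-1)\cdots(t-m+1)$. The main theorem of \cite{lutz} reads as follows.

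\begin{thm}[Lutz]
\label{thm:main}
For every such pair $(\g,u)$:
\begin{enumerate}[(i)]
\item The intersection poset $L(\A)$ is isomorphic to the order ideal of
$L(\A_\g)$ formed by the connected partitions in which no block has two
boundary nodes.
\item The characteristic polynomial of $\A$ is
$\chi_\A(t)=\chi_{\mg}(t)/(t)_m$, where $\chi_{\mg}$ is the chromatic
polynomial of $\mg$.
\item The bounded chambers of $\A$ are in bijection with the orientations of
$\g$ that occur, for some positive conductances, as the directions of a
nowhere-zero current flow with boundary voltages $u$.
\end{enumerate}
\end{thm}

Our proof of Theorem \ref{thm:main} takes about a page and quotes no other
result. Part (i) is proved by the usual argument for graphic arrangements,
much as in \cite{lutz}. The savings are in the other two parts.

For (ii), Lutz passes to integer boundary values, reduces modulo large
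primes, and combines the finite field method \cite{athanasiadis} with the
precoloring polynomial of Herzberg and Murty \cite{herzberg}. We take the
colors to be real numbers, the given voltages among them, and all of these
steps become unnecessary. Counting grid points by M\"obius inversion is an
old device; see Blass and Sagan \cite{blass} and Ehrenborg and Readdy
\cite{ehrenborg}. An equivalent coloring interpretation of $\chi_\A$ was
given by Stanley \cite[Theorem 3.5]{stanley2015}.

For (iii), the known proof has two stages. Bounded chambers are first matched
with a combinatorial class of \emph{compatible} orientations
\cite[Section 3]{lutz}. That each of these carries a current is then an
existence theorem of Abrams and Kenyon \cite[Theorem 1]{abrams}, who solve a
nonlinear system for the conductances. Lutz recovers their theorem from
Varchenko's theorem on critical points \cite{varchenko}. Those results also
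prescribe the energy of each edge, which (iii) does not require. We replace
both stages by one observation: the descending paths between boundary nodes
bound the chamber, and their sum is a current. The conductances are then
given by a formula. Adding unit flows along paths is a standard technique
\cite{ford}. Earlier links between bounded chambers and directed paths appear
in Greene and Zaslavsky \cite{greene} and in Hetyei \cite{hetyei}.

Independently of this, we give a short proof of a second theorem from
\cite{lutz}.

\begin{thm}[Lutz]
\label{thm:super}
The following are equivalent: \textup{(i)} $\mg$ is chordal;
\textup{(ii)} $\A$ is supersolvable; \textup{(iii)} $\A$ is free.
\end{thm}

Lutz derives this from a theorem of Suyama and Tsujie \cite{suyama}. Their
proof uses the work of Mu and Stanley \cite{mu}, the graphic case
\cite{edelman,stanley1972}, a freeness criterion for $N$-Ish arrangements,
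and the addition--deletion theorem. We use none of these. The difficult
implication, (iii)$\Rightarrow$(i), comes from one linear relation among
three derivations.

Section \ref{sec:def} collects the definitions. Theorem \ref{thm:main} is
proved in Section \ref{sec:combo}, and Theorem \ref{thm:super} in Section
\ref{sec:super}.

\section{Dirichlet arrangements}
\label{sec:def}

Vertices outside $\B$ are called \emph{interior}. Every edge $ij\in E$ has an
interior end, so $H_{ij}=\{x\in X:x_i=x_j\}$ is a hyperplane of $X$. These
hyperplanes make up $\A$. Let $M$ be the set of points of $X$ lying on none
of them.

A \emph{flat} is a nonempty intersection of members of $\A$, with $X$ counted
as the empty intersection. The poset $L(\A)$ consists of the flats under
reverse inclusion. Its M\"obius function $\mu$ and the characteristic
polynomial are defined by
\begin{equation}
\label{eq:mobius}
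\sum_{Y\supseteq Z}\mu(Y)=
\begin{cases}1&\text{if }Z=X,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
\chi_\A(t)=\sum_{Y}\mu(Y)\,t^{\dim Y},
\end{equation}
where $Y$ and $Z$ denote flats.

A point $x\in M$ gives an orientation $\sigma(x)$ of $\g$, in which $i\to j$
when $x_i>x_j$. The points of $M$ with a given orientation form an open
convex subset of $X$. Hence these subsets are the connected components of
$M$, called \emph{chambers}. So each chamber $C$ has an orientation
$\sigma(C)$, and $\sigma(x)=\sigma(C)$ exactly when $x\in C$.

\begin{mydef}
Given \emph{conductances} $\gamma\in(0,\infty)^E$, a point $x\in X$ is
\emph{harmonic} if
\begin{equation}
\label{eq:kirchhoff}
\sum_{j\sim i}\gamma_{ij}(x_i-x_j)=0\qquad\text{for every interior vertex }i.
\end{equation}
A \emph{current orientation} is one of the form $\sigma(x)$, where $x\in M$
is harmonic for some conductances.
\end{mydef}

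Equation \eqref{eq:kirchhoff} is Kirchhoff's law for the currents
$\gamma_{ij}(x_i-x_j)$, and $x\in M$ says that none of these currents is
zero. Thus the current orientations are the orientations in Theorem
\ref{thm:main}(iii).

\section{Combinatorics of Dirichlet arrangements}
\label{sec:combo}

\subsection{Flats and connected partitions}

A partition of $V$ is \emph{connected} if each block induces a connected
subgraph of $\g$. Ordered by refinement, the connected partitions form the
lattice $L(\A_\g)$. A partition is \emph{boundary-separating} if no block has
two boundary nodes. This property passes to refinements, so it defines an
order ideal.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $X_\pi$ be the set of $x\in X$ that are constant on each block of a
partition $\pi$. For $F\subseteq E$ we have $\bigcap_{e\in F}H_e=X_\pi$,
where $\pi$ is the partition into components of $(V,F)$. The partitions
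arising in this way are exactly the connected ones.

Since $u$ is injective, $X_\pi$ is nonempty exactly when $\pi$ is
boundary-separating. In that case,
\begin{equation}
\label{eq:free}
\text{a point of $X_\pi$ is a choice of one real value for each block
missing $\B$.}
\end{equation}
If we choose these values distinct and outside $u(\B)$, the level sets of the
resulting point are the blocks of $\pi$. Hence $X_\rho\supseteq X_\pi$ if and
only if $\rho$ refines $\pi$, and $\pi\mapsto X_\pi$ is the required
isomorphism.
\end{proof}

\subsection{The characteristic polynomial and real colors}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take any finite set of colors $K\subset\R$ containing $u(\B)$, and let
$t=|K|$. By \eqref{eq:free}, each flat $Y$ has $t^{\dim Y}$ points in the
grid $K^V$. Therefore
\[
\chi_\A(t)=\sum_Y\mu(Y)\,|Y\cap K^V|
=\sum_{x\in X\cap K^V}\ \sum_{Y\ni x}\mu(Y)=|M\cap K^V|,
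\]
where the last step is \eqref{eq:mobius} for the smallest flat $Z$ through
$x$. Now $M\cap K^V$ is the set of proper $K$-colorings of $\mg$ that extend
$u$. The clique $\B$ has $(t)_m$ proper $K$-colorings, and permuting the
colors shows that they all have equally many extensions. So
$\chi_{\mg}(t)=(t)_m\,\chi_\A(t)$ for every integer $t\geq m$, and hence
identically.
\end{proof}

\subsection{Bounded chambers and currents}

The next proposition shows that a chamber $C$ is bounded if and only if
$\sigma(C)$ is a current orientation. So $C\mapsto\sigma(C)$ is the bijection
claimed in Theorem \ref{thm:main}(iii).

\begin{prop}
\label{prop:dichotomy}
Let $C$ be a chamber and $x\in C$.
\begin{enumerate}[(a)]
\item If $\sigma(C)$ has an interior source or sink, then $C$ is unbounded
and $x$ is not harmonic for any conductances.
\item Otherwise $C$ is bounded and $x$ is harmonic for some conductances.
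\end{enumerate}
\end{prop}

\begin{proof}
(a) If $i$ is an interior source, we can raise $x_i$ indefinitely without
leaving $C$, and every term of the sum \eqref{eq:kirchhoff} at $i$ is
positive. A sink is symmetric.

(b) Call a directed path in $\sigma(C)$ a \emph{route} if both of its ends
are boundary nodes. Every interior vertex has an incoming and an outgoing
edge, and $x$ strictly decreases along directed edges. So any edge can be
prolonged, backward and forward, to a route. In particular every vertex $i$
lies on a route, which gives $\min u\leq x_i\leq\max u$. As $x\in C$ was
arbitrary, $C$ is bounded. Now put
\begin{equation}
\label{eq:conductance}
\gamma_{ij}=\frac{\text{number of routes using the edge }ij}{|x_i-x_j|}>0.
\end{equation}
The sum \eqref{eq:kirchhoff} at an interior vertex is the number of routes
leaving that vertex minus the number entering it, which is $0$.
\end{proof}

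This completes the proof of Theorem \ref{thm:main}.

\begin{eg}[Wheatstone bridge]
Let $\g$ be the complete graph on $\{a,b,v,w\}$ minus the edge $ab$, with
$\B=\{a,b\}$, $u(a)=3$ and $u(b)=0$. Then $\mg=K_4$, so
$\chi_\A(t)=(t-2)(t-3)$. At the point $x_v=2$, $x_w=1$ the routes are $avb$,
$awb$ and $avwb$. Formula \eqref{eq:conductance} gives
$\gamma_{av}=\gamma_{wb}=2$, $\gamma_{aw}=\gamma_{vb}=\frac12$ and
$\gamma_{vw}=1$.
\end{eg}

Although Theorem \ref{thm:main} does not need it, the combinatorial
description of the chambers in \cite[Section 3]{lutz} also has a quick proof,
by the standard longest-path construction of a potential.

\begin{prop}
\label{prop:compatible}
An orientation of $\g$ belongs to a chamber if and only if it is acyclic and
$u(i)>u(j)$ whenever a directed path leads from a boundary node $i$ to
another boundary node $j$. The chamber is bounded if and only if there is no
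interior source or sink.
\end{prop}

\begin{proof}
The two conditions are clearly necessary. Suppose that they hold, and extend
$u$ to the interior by a constant less than $\min u$. For $\varepsilon>0$,
let $x_i$ be the maximum of $u(j)+\varepsilon\ell$ over all directed paths,
of any length $\ell\geq0$, from $i$ to any vertex $j$. If $i\to k$, then
$x_i\geq x_k+\varepsilon$. A path of positive length from a boundary node
ends at a smaller value of $u$, so $x\in X$ when $\varepsilon$ is small. Thus
$\sigma(x)$ is the given orientation. The last assertion is Proposition
\ref{prop:dichotomy}.
\end{proof}

\section{Supersolvability and freeness}
\label{sec:super}

Let $S$ be the real polynomial ring in a variable $z$ and the variables $x_i$
for interior $i$. For $j\in\B$, write $x_j$ for the linear form $u(j)z$. The
forms $x_i$, $i\in V$, are then distinct. The \emph{cone} $c\A$ consists of
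the hyperplanes $x_i=x_j$ for the edges $ij$ of $\mg$; the edges inside $\B$
all give $z=0$. Let $D$ be the $S$-module of derivations $\theta$ of $S$ over
$\R$ such that
\begin{equation}
\label{eq:log}
x_i-x_j\quad\text{divides}\quad\theta(x_i-x_j)
\end{equation}
for every edge $ij$ of $\mg$. We call $\A$ \emph{free} if $D$ is a free
module, and \emph{supersolvable} if $L(c\A)$ has a maximal chain of modular
elements. A graph is \emph{chordal} if it has no chordless cycle of length at
least $4$, and a vertex is \emph{simplicial} if its neighbors form a clique.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of Theorem
\ref{thm:super} follow in the usual way from three general facts.
\begin{enumerate}[(A)]
\item A chordal graph is complete or has two nonadjacent simplicial vertices
\cite{dirac}.
\item Let $\mathcal B_0\subset\dots\subset\mathcal B_n$ be central
arrangements with $\mathcal B_k$ of rank $k+1$. Suppose that, for each
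$k\geq1$, any two hyperplanes of $\mathcal B_k\setminus\mathcal B_{k-1}$
intersect inside a hyperplane of $\mathcal B_{k-1}$. Then $\mathcal B_n$ is
supersolvable \cite[Theorem 4.3]{bez}.
\item Supersolvable arrangements are free \cite{jambu}.
\end{enumerate}

For (iii)$\Rightarrow$(i) we use derivations of the shape found in
\cite[Section 4]{suyama} and \cite{muhlherr}. A related theorem of Liang,
Wang and Zhou \cite{liang} applies to all deformations of graphic
arrangements. In our setting it gives the weaker conclusion that $\g$ becomes
chordal when $\B$ is merged into one vertex.

\begin{proof}[Proof of Theorem \ref{thm:super}]
(i)$\Rightarrow$(ii). By (A), we can reduce $\mg$ to the clique $\B$ by
deleting simplicial interior vertices $v_n,\dots,v_1$ in turn. Each deletion
leaves the graph connected. So the edges of $\mg$ within
$\B\cup\{v_1,\dots,v_k\}$ give an arrangement $\mathcal B_k$ of rank $k+1$.
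Two hyperplanes $x_{v_k}=x_i$ and $x_{v_k}=x_j$ of
$\mathcal B_k\setminus\mathcal B_{k-1}$ intersect inside $x_i=x_j$, which
belongs to $\mathcal B_{k-1}$. Now apply (B).

(ii)$\Rightarrow$(iii) is (C).

(iii)$\Rightarrow$(i). Suppose that $D$ is free and that $\mg$ has a
chordless cycle of length at least $4$. Since $\B$ is a clique, we can label
the cycle $a,1,\dots,r,b$, where $r\geq2$ and $1,\dots,r$ are interior. Let
$N$ be the set of vertices off the cycle that are adjacent to one of
$1,\dots,r$, and put
\[
q(T)=\prod_{w\in N}(T-x_w),\qquad
\xi=q(x_1)\frac{\partial}{\partial x_1},\qquad
\eta=\sum_{i=2}^r q(x_i)\frac{\partial}{\partial x_i},
\]
\[
f=x_1-x_a,\qquad g=x_1-x_2,\qquad h=x_r-x_b.
\]
For a subpath $U$ of $1,\dots,r$, the derivation
$\sum_{i\in U}q(x_i)\,\partial/\partial x_i$ satisfies \eqref{eq:log} on the
edges inside $U$, from $U$ to $N$, and disjoint from $U$. As there are no
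chords, this leaves only the two edges of the cycle that exit $U$. Hence
$fg\xi$, $gh\eta$ and $\theta=fh(\xi+\eta)$ lie in $D$. They satisfy the
relation
\[
g\theta=h\cdot(fg\xi)+f\cdot(gh\eta).
\]
The module $D/(f,h)D$ is free over the domain $S/(f,h)$. Also $g\notin(f,h)$,
as one sees at a point where $x_1=x_a\neq x_b=x_2=\dots=x_r$. It follows that
\begin{equation}
\label{eq:split}
\theta=f\theta_1+h\theta_2\qquad\text{for some }\theta_1,\theta_2\in D.
\end{equation}
We may assume that $\theta_1$ and $\theta_2$ annihilate $x_a-x_b$, as
$\theta$ does. Indeed, with $\theta_E$ the Euler derivation, apply to
\eqref{eq:split} the $S$-linear map
$\phi\mapsto\phi-\frac{\phi(x_a-x_b)}{x_a-x_b}\theta_E$ from $D$ to itself.

Denote by a bar the substitution $x_1=\dots=x_r=T$, and let $\mathfrak p$ be
the prime ideal $(\bar f,\bar h)=(T-x_a,T-x_b)$. Let $P$ be the product of
those forms $T-x_w$, $w\in N\cup\{a,b\}$, that lie in $\mathfrak p$. For such
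a $w$, the form $x_w-x_a$ is a scalar multiple of $x_a-x_b$, so
$\theta_k(x_w)=\theta_k(x_a)$ for $k=1,2$. Choose a neighbor
$i\in\{1,\dots,r\}$ of $w$. Condition \eqref{eq:log} along the path
$1,\dots,i$ gives
\[
\overline{\theta_k(f)}=\overline{\theta_k(x_i-x_w)},
\]
and the right side is divisible by $T-x_w$. The factors of $P$ are pairwise
nonproportional, so $P$ divides $\overline{\theta_k(f)}$. Evaluating
\eqref{eq:split} on $f$ now yields
\[
\prod_{w\in N\cup\{a,b\}}(T-x_w)=\overline{\theta(f)}\in P\,\mathfrak p.
\]
After cancelling $P$, we find in $\mathfrak p$ a product none of whose
factors lies in $\mathfrak p$. This is impossible.
\end{proof}

\end{document}
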